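\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor,enumerate}
\usepackage[centertableaux]{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\excess}{ex}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\svt}{SV}
\DeclareMathOperator{\Fl}{Fl}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
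\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title[K-crystals beyond rectangular shapes]{K-theoretic crystals for set-valued tableaux beyond rectangular shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Pechenik and T.~Scrimshaw proved that the $U_q(\fsl_n)$-crystal of set-valued tableaux of a rectangular shape is a K-crystal. We extend their theorem to arbitrary shapes: their operators produce the Lascoux polynomial $L_\alpha$ as the character of a K-Demazure crystal whenever $\alpha$ avoids a pattern of length four. We then bound what any choice of mutually inverse, weight-compatible K-crystal operators can achieve. A K-crystal exists only for rectangles, up to columns of height $n$. A weak K-crystal with nested K-Demazure crystals, indexed by commutation classes, exists for all $n$ exactly when the shape is a rectangle with one extra row on top. Finally, the weak K-crystals proposed by C.~Monical, Pechenik, and Scrimshaw for general shapes do not exist when $\lambda_1>\lambda_2>\lambda_3>\lambda_4$.
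\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Schur polynomials $s_\lambda$ represent the Schubert classes in the cohomology of a Grassmannian, and they are also the characters of the irreducible representations of $\fsl_n$. Between the monomial $\xx^\lambda$ and $s_\lambda$ lie the key polynomials $\pi_w\xx^\lambda$, which are the characters of Demazure modules~\cite{Dem74}. M.~Kashiwara's crystal $B(\lambda)$ records all of these at once~\cite{Kas91,Kas93,Lit95}. One starts from the highest weight element, reads a reduced word for $w$, and completes all $i$-strings at each letter $i$. The resulting Demazure crystal has character $\pi_w\xx^\lambda$.

In connective K-theory, the role of $s_\lambda$ is played by the symmetric Grothendieck polynomial $\G_\lambda$, which A.~Buch~\cite{Buc02} expressed as a sum over the set $\svt^n(\lambda)$ of semistandard set-valued tableaux. The role of the key polynomials is played by the Lascoux polynomials $L_{w\lambda}=\varpi_w\xx^\lambda$~\cite{Las01}. C.~Monical, O.~Pechenik, and T.~Scrimshaw~\cite{MPS21} made $\svt^n(\lambda)$ into a $U_q(\fsl_n)$-crystal and asked for further operators $e_i^K,f_i^K$ with which Kashiwara's procedure yields the Lascoux polynomials. They called such a structure a K-crystal. Pechenik and Scrimshaw~\cite[Thm.~3.9]{PS22} constructed one for every rectangular shape. For the shape $21$ there is no natural K-crystal~\cite[Prop.~7.11]{MPS21}, so weak K-crystals, which depend on choices of reduced words, were proposed for general shapes~\cite[\S7.3]{MPS21}. In~\cite[\S1]{PS22}, the relevant choice is expected to be a commutation class, and the success for rectangles is attributed to full commutativity.

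Lascoux polynomials now have several tableau formulas~\cite{BSW20,SY23,Yu23}. T.~Yu~\cite{Yu23} also obtained a Demazure-type filtration for every shape by replacing the crystal of~\cite{MPS21} with an abstract one, which does not come from a representation. His construction has grown into the theory of square root crystals~\cite{MTY25,MS26}. For the $U_q(\fsl_n)$-crystal itself, S.~Kundu~\cite{Kun24} decomposed flagged set-valued tableaux into ordinary Demazure crystals. To our knowledge, however, the problem of constructing K-crystal operators on it has remained where~\cite{PS22} left it; see~\cite[\S1.2]{MS26}. This is the problem we address.

Our first main result, Theorem~\ref{thm:main}, removes the restriction on the shape. Call a composition $\alpha$ admissible if there are no $p<q<r<s$ with $\alpha_q<\alpha_p<\min(\alpha_r,\alpha_s)$. We show that for every $\lambda$ and every admissible rearrangement $\alpha$ of $\lambda$, the operators of~\cite{PS22} and an explicit reduced word give a K-Demazure crystal with character $L_\alpha$. The rearrangement $w_0\lambda$ is always admissible, so we obtain a filtration of the whole crystal $\svt^n(\lambda)$ for every shape. All rearrangements are admissible when $\lambda$ is a rectangle, and we recover the theorem of~\cite{PS22}. They are also all admissible when $\lambda$ is a rectangle with a longer row on top, although the K-Demazure crystals are then no longer described by flags.

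One would like to reach every $\alpha$, perhaps with better operators. Our other results show that this is impossible. They apply to all operators for which $e_i^K$ and $f_i^K$ are mutually inverse and $f_i^K$ adds one letter $i+1$ to the weight.
\begin{itemize}
\item A K-crystal exists if and only if $\lambda$ becomes a rectangle after its columns of height $n$ are deleted (Theorem~\ref{thm:strong}).
\item Call a weak K-crystal coherent if each permutation is assigned a whole commutation class of words and the K-Demazure crystals are nested. For $\lambda$ with at most $n-2$ rows, one exists if and only if $\lambda$ becomes a rectangle after its first row is deleted (Theorem~\ref{thm:coherent}). The obstruction involves only fully commutative permutations.
\item If $\lambda_1>\lambda_2>\lambda_3>\lambda_4$, then there is no weak K-crystal at all, even if each permutation may use any one of its reduced words (Theorem~\ref{thm:weak}). The smallest instance is $\svt^4(3,2,1)$.
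\end{itemize}
Thus the proposal of~\cite{MPS21} fails in general. We do not classify the shapes with a weak K-crystal that is not required to be coherent.

This paper is organized as follows. Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:construction}, we construct K-Demazure crystals for general shapes. In Section~\ref{sec:obstruction}, we find constraints that any K-crystal operators must obey on tableaux with one extra entry. We derive the three results above in Section~\ref{sec:classification} and list what remains open in Section~\ref{sec:problems}.

\section{Background}
\label{sec:background}

Throughout, $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$ is a partition, drawn in English convention. We put $I=\{1,\dotsc,n-1\}$ and write $\epsilon_1,\dotsc,\epsilon_n$ for the standard basis of $\ZZ^n$.

\subsection{Permutations and words}

A permutation $w\in S_n$ acts on $\ZZ^n$ by moving the entry in position $s$ to position $w(s)$. A \defn{descent} of $\alpha\in\ZZ^n$ is an index $k$ with $\alpha_k>\alpha_{k+1}$. For each rearrangement $\alpha$ of $\lambda$, there is a unique shortest $w$ with $w\lambda=\alpha$; it keeps equal parts in their original order.

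A word $\pp=i_1\cdots i_m$ in the alphabet $I$ stands for $s_{i_1}\cdots s_{i_m}$, so its last letter acts first. Its \defn{commutation class} consists of the words obtained from it by repeatedly exchanging adjacent letters that differ by more than $1$. A permutation is \defn{fully commutative} if its reduced words form one commutation class. This happens exactly when it avoids $321$~\cite{BJS93}. Every suffix of a reduced word of a fully commutative permutation is again such a word.

\subsection{The crystal of set-valued tableaux}

A \defn{set-valued tableau} of shape $\lambda$ is a filling of the boxes by nonempty subsets of $\{1,\dotsc,n\}$ such that every choice of one entry per box is a semistandard tableau. We write $B=\svt^n(\lambda)$ for the set of these. The \defn{weight} $\wt(T)\in\ZZ^n$ counts the occurrences of each letter, and the \defn{excess} is $\excess(T)=|\wt(T)|-|\lambda|$. The \defn{character} of $X\subseteq B$ is
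\[
\ch X=\sum_{T\in X}\beta^{\excess(T)}\xx^{\wt(T)}.
\]
Let $u$ be the tableau whose boxes in row $s$ all equal $\{s\}$. No letter is repeated in a column, and the entries below row $k$ exceed $k$. Hence
\begin{equation}
\label{eq:tail}
\wt(T)_k\leq\lambda_1,
\qquad
\sum_{t>k}\wt(T)_t\geq\sum_{t>k}\lambda_t
\qquad\text{for all $T\in B$ and all $k$.}
\end{equation}

Fix $i\in I$. Suppose that exactly one box of some column of $T$ meets $\{i,i+1\}$. We give that box the \defn{symbol} $+$ if it contains only $i$ of these two letters, $-$ if it contains only $i+1$, and $0$ if it contains both. The \defn{$i$-word} of $T$ lists the symbols from left to right. Pair the signs as brackets, with $-$ opening and $+$ closing, and ignore each $0$.

The operator $f_i$ selects the box $\bbb$ of the rightmost unpaired $+$, and gives $0$ if there is none. If the box immediately right of $\bbb$ contains $i$, then $f_i$ deletes that $i$ and adds $i+1$ to $\bbb$. Otherwise it replaces the $i$ in $\bbb$ by $i+1$. Dually, $e_i$ selects the box $\bbb$ of the leftmost unpaired $-$. If the box immediately left of $\bbb$ contains $i+1$, then $e_i$ deletes that $i+1$ and adds $i$ to $\bbb$. Otherwise it replaces the $i+1$ in $\bbb$ by $i$. Thus each operator changes a single row: it reverses the selected sign and possibly moves it past an adjacent $0$.

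\begin{thm}[{\cite[Thm.~3.9]{MPS21}}]
\label{thm:MPS}
The crystal $B$ is a disjoint union of highest weight crystals $B(\mu)$ for partitions $\mu\supseteq\lambda$. The tableaux of excess $0$ form $B(\lambda)$.
\end{thm}

In particular, each rearrangement of $\lambda$ is the weight of exactly one tableau. An \defn{$i$-head} is a tableau killed by $e_i$. We write $s_iT$ for the image of $T$ under the reversal of its $i$-string.

\subsection{Lascoux polynomials}

Define operators on $\ZZ[\beta][x_1,\dotsc,x_n]$ by
\[
\pi_i g=\frac{x_ig-x_{i+1}s_ig}{x_i-x_{i+1}},
\qquad
\varpi_i g=\pi_i\bigl((1+\beta x_{i+1})g\bigr).
\]
The $\varpi_i$ satisfy the braid relations~\cite{Las01}. The polynomial $\varpi_ig$ is symmetric in $x_i,x_{i+1}$, and $\varpi_i(hg)=h\,\varpi_i g$ if $h$ is symmetric in these variables. Also $\varpi_i1=1$. For $\pp=i_1\cdots i_m$, put $\varpi_\pp=\varpi_{i_1}\cdots\varpi_{i_m}$. The \defn{Lascoux polynomial} is $L_{w\lambda}=\varpi_\pp\xx^\lambda$, where $\pp$ is any reduced word for $w$.

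Let $[g]_t^b$ be the sum of the terms of $g$ of degree $b$ in $x_t$. If $(x_tx_{t+1})^b$ divides $g$, then we may cancel this factor and set one variable to $0$ to get
\begin{equation}
\label{eq:lowest}
[\varpi_tg]_{t+1}^b=[g]_{t+1}^b,
\qquad
[\varpi_tg]_{t}^b=s_t[g]_{t+1}^b.
\end{equation}

\subsection{K-crystals}

By \defn{K-crystal operators} on $B$, we mean maps $e_i^K,f_i^K\colon B\to B\sqcup\{0\}$ for $i\in I$ with the following property.
\begin{enumerate}
\item[(K.0)] For $T,T'\in B$, we have $f_i^KT=T'$ if and only if $e_i^KT'=T$, and in that case $\wt(T')=\wt(T)+\epsilon_{i+1}$.
\end{enumerate}
Given such operators, define
\[
E_i=(e_i^K)^{\max}e_i^{\max}\colon B\to B,
\qquad
F_iX=E_i^{-1}(X)\quad\text{for }X\subseteq B,
\]
where $\psi^{\max}$ applies $\psi$ as often as possible without reaching $0$. The set $F_iX$ is a union of $i$-strings, and $F_i$ preserves inclusions and intersections. The \defn{K-Demazure crystal} of a word $\pp=i_1\cdots i_m$ is
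\[
B_\pp=F_{i_1}\cdots F_{i_m}\{u\}.
\]
We call $\pp$ \defn{exact} if $\ch B_\pp=\varpi_\pp\xx^\lambda$, and \defn{nested} if it is empty or $B_{i_2\cdots i_m}\subseteq B_\pp$.

\begin{dfn}
\label{def:Kcrystal}
With given K-crystal operators, $B$ is
\begin{enumerate}[(1)]
\item a \defn{K-crystal} if every reduced word $\pp$ is exact and $B_\pp$ depends only on the permutation of $\pp$;
\item a \defn{weak K-crystal} if every $w\in S_n$ has an exact reduced word;
\item a \defn{coherent weak K-crystal} if every $w\in S_n$ has a commutation class of reduced words that are all exact and nested.
\end{enumerate}
\end{dfn}

\begin{remark}
Part~(1) is the definition in~\cite[\S2.4]{PS22}, together with~(K.0). That condition is called strongly desirable there, and the operators constructed there satisfy it. The connectivity axiom of~\cite{PS22} is automatic: since $\ch B=L_{w_0\lambda}$~\cite{Buc02}, an exact reduced word $\pp$ for $w_0$ has $B_\pp=B$. Part~(2) is a permissive form of the proposal in~\cite[\S7.3]{MPS21}, as it asks for no compatibility between the chosen words. Part~(3) is our formulation of the dependence on commutation classes expected in~\cite{PS22}. We have added nestedness, which ordinary Demazure crystals satisfy.
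\end{remark}

\section{K-Demazure crystals for general shapes}
\label{sec:construction}

In this section, we use the operators of~\cite[Def.~3.3]{PS22} for an arbitrary shape. A $0$ in the $i$-word is \defn{bridged} if it lies between two signs that are paired with each other. A symbol is \defn{free} if it is an unpaired sign or an unbridged $0$. No free symbol lies between two paired signs.

\begin{dfn}
The \defn{standard operators} are defined as follows. Let $T$ be an $i$-head. If the last free symbol of its $i$-word is $+$, then $f_i^K$ adds $i+1$ to the box of that symbol. If it is $0$, then $e_i^K$ deletes $i+1$ from the box of that symbol. In all other cases, and on all other tableaux, the operators give $0$.
\end{dfn}

A \defn{source} (for $i$) is a tableau killed by $e_i$ and $e_i^K$. The fibers of $E_i$ are the \defn{$i$-K-strings}. The next lemma is proved for rectangles in~\cite[Lemmas~3.5 and~3.6]{PS22}, and the shape plays no essential role.

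\begin{lemma}
\label{lemma:strings}
The standard operators satisfy~\textup{(K.0)}. The image of $E_i$ is the set of sources, and the $i$-K-string of a source $S$ has character $\varpi_i\ch\{S\}$. If $|i-j|>1$, then $E_iE_j=E_jE_i$.
\end{lemma}

\begin{proof}
Let the last free symbol of an $i$-head be a $+$ in the box $\bbb$. Any box below $\bbb$ has entries at least $i+2$. If the box right of $\bbb$ contained $i$, it would therefore carry a $+$ or a $0$. That symbol would directly follow a free $+$, so it would be free, a contradiction. Hence adding $i+1$ to $\bbb$ gives a tableau. In an $i$-head, exchanging $+$ and $0$ in the last free symbol does not affect the pairing or the other free symbols. This proves~(K.0) and shows that $E_iT$ is always a source.

Let $S$ be a source with $m=\wt(S)_i-\wt(S)_{i+1}$ unpaired signs $+$. If $m=0$, then $S$ has no free symbol and is alone in its fiber. If $m>0$, then the fiber consists of the $i$-strings of $S$ and $f_i^KS$. In both cases its character is $\pi_i\bigl((1+\beta x_{i+1})\ch\{S\}\bigr)$. Finally, $E_i$ reads and changes only the positions of the letters $i$ and $i+1$, which gives the commutation.
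\end{proof}

Call $X\subseteq B$ \defn{$i$-closed} if it is a union of $i$-K-strings, that is, $F_iX=X$. Call it \defn{$i$-good} if it meets each $i$-K-string in nothing, in the source alone, or in the whole K-string. This is the analog of Kashiwara's string property~\cite{Kas93} used in~\cite{PS22,Yu23}. Both properties pass to intersections, and closed sets are good. By Lemma~\ref{lemma:strings},
\begin{equation}
\label{eq:good}
X\text{ is $i$-good}\quad\Longrightarrow\quad X\subseteq F_iX\quad\text{and}\quad\ch F_iX=\varpi_i\ch X.
\end{equation}
Moreover, $F_j$ preserves $i$-closed sets when $|i-j|>1$.

Our proof rests on the following property of the standard operators. Let $T^{(s)}$ be the tableau formed by the first $s$ rows of $T$.

\begin{lemma}
\label{lemma:truncation}
From left to right, the symbols of the $i$-word of $T$ lie in weakly higher rows. Moreover, $(E_iT)^{(s)}=E_i(T^{(s)})$ for all $s$.
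\end{lemma}

\begin{proof}
Suppose the box $(r,c)$ has a symbol. Then no box $(r',c')$ with $r'>r$ and $c'>c$ meets $\{i,i+1\}$. Otherwise the box $(r',c)$ would equal $\{i+1\}$, and column $c$ would have no symbol. This proves the first claim.

Write the $i$-word of $T$ as $LR$, where $R$ comes from the first $s$ rows. Passing to $T^{(s)}$ deletes $L$ and creates a $+$ in each column with $i$ in row $s$ and $i+1$ in row $s+1$. By the previous paragraph, these columns are left of $R$. So the $i$-word of $T^{(s)}$ is ${+}\cdots{+}R$. Whether a $-$ is paired depends only on the symbols after it. Hence $e_i^{\max}$ commutes with truncation. In an $i$-head, a given $0$ is the last free symbol exactly when the word after it, taken by itself, has no free symbol. This also depends only on later symbols, so $(e_i^K)^{\max}$ commutes with truncation on $i$-heads.
\end{proof}

Let $\Phi(s,k)$ be the set of $T\in B$ whose first $s$ rows have entries at most $k$, and put $U_r=\bigcap_{s<r}\Phi(s,s)$. We say that $X\subseteq B$ is \defn{determined by $s$ rows} if whether $T\in X$ depends only on $T^{(s)}$.

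\begin{lemma}
\label{lemma:flags}
The following hold.
\begin{enumerate}[(a)]
\item The set $\Phi(s,k)$ is $i$-closed for all $i\neq k$.
\item If $X\subseteq\Phi(s,i)$ is determined by $s$ rows, then $X$ is $i$-good. Moreover, $F_iX$ is contained in $\Phi(s,i+1)$ and is determined by $s$ rows.
\item For $i\geq r$, we have $F_i\bigl(U_r\cap\Phi(r,i)\bigr)=U_r\cap\Phi(r,i+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $E_i$ fixes all entries other than $i$ and $i+1$, and it does not change which rows meet $\{i,i+1\}$. This gives~(a). With Lemma~\ref{lemma:truncation}, it also gives the second sentence of~(b).

Let $T\in X$. Since $E_i$ changes only rows containing $i+1$, the source $S=E_iT$ lies in $X$. We may assume $S$ has a free symbol, so that its last free symbol is a $+$. If this $+$ is in the first $s$ rows, then every other element of the K-string has an $i+1$ in those rows and is not in $X$. Otherwise all unpaired signs of $S$ are below row $s$ by Lemma~\ref{lemma:truncation}. Then the whole K-string agrees with $S$ in the first $s$ rows and lies in $X$. This proves~(b).

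For~(c), the inclusion $\subseteq$ follows from~(a) and~(b). If $T\in U_r\cap\Phi(r,i+1)$, then the $i$-word of $T^{(r)}$ lies in row $r$. It consists of some signs $+$, at most one $0$, and some signs $-$, in this order. Applying $e_i^{\max}$ turns each $-$ into $+$ and moves the $0$ to the end, where $e_i^K$ removes it. So $E_i(T^{(r)})$ contains no $i+1$, and Lemma~\ref{lemma:truncation} applies.
\end{proof}

Let $\alpha=w\lambda$ with $w$ shortest. Let $\Fl(\alpha)$ be the set of $T\in B$ whose entries in row $s$ are at most $m_s=\max\{w(1),\dotsc,w(s)\}$ for all $s$. Let $t_k(\alpha)$ be the largest $s\geq0$ such that $w(1),\dotsc,w(s)\leq k$. Then $\Fl(\alpha)=\bigcap_k\Phi(t_k(\alpha),k)$.

\begin{lemma}
\label{lemma:descents}
The set $\Fl(\alpha)$ is the intersection of the sets $\Phi(t_k(\alpha),k)$ over the descents $k$ of $\alpha$. In particular, it is $i$-closed when $\alpha_i\leq\alpha_{i+1}$.
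\end{lemma}

\begin{proof}
Let $T$ lie in this intersection. We bound row $s$ by $k=m_s$, using downward induction on $s$. This is immediate if $k=n$ or $k$ is a descent. Otherwise write $k=w(s')$ and $k+1=w(s'')$, so that $s'\leq s<s''$. As $\alpha_k\leq\alpha_{k+1}$, we have $\lambda_{s'}=\cdots=\lambda_{s''}$. Since $w$ keeps equal parts in order, $s'=s$ and $s''=s+1$. So row $s+1$ has the same length as row $s$ and is bounded by $m_{s+1}=k+1$. Column strictness bounds row $s$ by $k$.
\end{proof}

We can build $\alpha$ from $\lambda$ by moving the parts $\lambda_{n-1},\dotsc,\lambda_1$ to the right, in this order, each past strictly smaller parts only. Say $\lambda_r$ moves from position $r$ to position $j_r\geq r$. The \defn{canonical word} of $\alpha$ is
\[
\sigma_1\sigma_2\cdots\sigma_{n-1},
\qquad\text{where}\quad
\sigma_r=(j_r-1)\cdots(r+1)\,r
\]
is empty if $j_r=r$. It is a reduced word for $w$. Recall that $\alpha$ is \defn{admissible} if there are no $p<q<r<s$ with $\alpha_q<\alpha_p<\min(\alpha_r,\alpha_s)$.

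\begin{thm}
\label{thm:main}
Let $\lambda$ be any partition, and let $\alpha$ be an admissible rearrangement of $\lambda$ with canonical word $\pp$. For the standard operators, $B_\qq$ is $i$-good whenever $i\qq$ is a suffix of $\pp$. Consequently
\[
\ch B_\pp=L_\alpha,
\]
and every word in the commutation class of $\pp$ is exact and nested.
\end{thm}

\begin{proof}
Put $\pp_r=\sigma_r\cdots\sigma_{n-1}$, and let $\alpha^{(r)}$ be the result of applying $\pp_r$ to $\lambda$. We show by downward induction on $r$ that
\begin{equation}
\label{eq:induction}
B_{\pp_r}=\Fl(\alpha^{(r)})\cap C_r,
\end{equation}
where $C_r$ is $i$-closed for every letter $i$ of $\sigma_1\cdots\sigma_{r-1}$. Goodness is checked along the way. For $r=n$, we have $\{u\}=\Fl(\lambda)$ and take $C_n=B$.

Assume~\eqref{eq:induction} for $r+1$. Put $\gamma=\alpha^{(r+1)}$, $t_k=t_k(\gamma)$, and $j=j_r$. Let $D$ be the set of descents $k>r$ of $\gamma$. Since $t_k=k$ for $k\leq r$, Lemma~\ref{lemma:descents} gives
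\[
\Fl(\gamma)=U_r\cap\Phi(r,r)\cap\bigcap_{k\in D}\Phi(t_k,k).
\]
Define $\Psi_k^i=\Phi(t_k,k)$ for $i\leq k$, and $\Psi_k^i=F_{i-1}\cdots F_k\Phi(t_k,k)$ for $i>k$. For $r\leq i\leq j$, parts~(a) and~(c) of Lemma~\ref{lemma:flags} give
\begin{equation}
\label{eq:sweep}
F_{i-1}\cdots F_rB_{\pp_{r+1}}=C_{r+1}\cap\bigl(U_r\cap\Phi(r,i)\bigr)\cap\bigcap_{k\in D}\Psi_k^i.
\end{equation}
Let $i<j$. The sets $C_{r+1}$ and $\Psi_k^i$ with $k>i$ are $i$-closed. For $k\leq i$, repeated use of Lemma~\ref{lemma:flags}(b) shows that $\Psi_k^i$ lies in $\Phi(t_k,i)$ and is determined by $t_k$ rows, so it is $i$-good. The same lemma shows that $U_r\cap\Phi(r,i)$ is $i$-good. Hence the set~\eqref{eq:sweep} is $i$-good.

Now take $i=j$, and define
\begin{equation}
\label{eq:Cr}
C_r=C_{r+1}\cap\bigcap_{k\in D,\ k<j}\Psi_k^j.
\end{equation}
The number $t_k(\alpha^{(r)})$ equals $k$ for $k<r$, equals $r-1$ for $r\leq k<j$, and equals $t_k$ for $k\geq j$. Thus $\Fl(\alpha^{(r)})=U_r\cap\bigcap_{k\geq j}\Phi(t_k,k)$. This set contains $B_{\pp_{r+1}}$ and is closed for all letters of $\sigma_r$, so it contains $B_{\pp_r}$. Conversely, $\Fl(\alpha^{(r)})\cap C_r$ is contained in the right side of~\eqref{eq:sweep}, because $t_j\geq r$. This proves~\eqref{eq:induction}.

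It remains to see that $C_r$ is closed for the required letters. Fix $k\in D$ with $k<j$. The set $\Psi_k^j$ is $i$-closed for $i\leq k-2$, since $\Phi(t_k,k)$ is and $F_i$ commutes with $F_k,\dotsc,F_{j-1}$. So it suffices to show that all letters of $\sigma_1\cdots\sigma_{r-1}$ are at most $k-2$. In $\alpha^{(r)}$, the parts $\gamma_k>\gamma_{k+1}$ occupy positions $k-1$ and $k$, and the larger part $\lambda_r$ is to their right. Suppose $r'<r$ is maximal such that $\sigma_{r'}$ has a letter at least $k-1$. Then $\sigma_{r'}$ contains $k-1$, and $\gamma_{k+1}$ is still in position $k$ when $\lambda_{r'}$ moves. So $\lambda_{r'}$ also passes both of these parts. In $\alpha$, the parts $\gamma_k,\gamma_{k+1}$ are then followed by two parts larger than $\gamma_k$, contrary to admissibility. The induction is complete.

By~\eqref{eq:good}, all suffixes of $\pp$ are exact and nested. Words in the commutation class of $\pp$ give the same set and the same polynomial, so they are exact. If $i\pp'$ is such a word, then $\pp=\qq'i\qq$, where $i$ commutes with the letters of $\qq'$ and $\pp'$ is in the class of $\qq'\qq$. From $B_\qq\subseteq B_{i\qq}$ we get $B_{\pp'}\subseteq B_{i\pp'}$.
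\end{proof}

\begin{cor}
\label{cor:flagged}
Suppose there are no $p<q<r$ with $\alpha_q<\alpha_p<\alpha_r$, and let $\pp$ be the canonical word of $\alpha$. Then $B_\pp=\Fl(\alpha)$ and $\ch\Fl(\alpha)=L_\alpha$. In particular, for every $\lambda$, the canonical word of $w_0\lambda$ gives an increasing chain of K-Demazure crystals from $\{u\}$ to $B$ whose characters are Lascoux polynomials.
\end{cor}

\begin{proof}
No moving part passes a descent, so the intersection in~\eqref{eq:Cr} has no terms and $C_r=B$ for all $r$. The composition $w_0\lambda$ has no descents, so $\Fl(w_0\lambda)=B$ by Lemma~\ref{lemma:descents}.
\end{proof}

That flagged Grothendieck polynomials are Lascoux polynomials is due to T.~Matsumura and S.~Sugimoto~\cite{MS19}; see~\cite[\S3]{PS22}. In general, the K-Demazure crystals of Theorem~\ref{thm:main} are not flagged.

\begin{ex}
Let $\lambda=(2,1,0)$ and $\alpha=(1,0,2)$, with canonical word $21$. The set $B_{21}$ has $13$ elements. It contains the first two tableaux of the $1$-string
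\[
\ytableausetup{boxsize=1.8em}
\ytableaushort{1{1,\!3},3}\ \xrightarrow{\ 1\ }\ \ytableaushort{1{2,\!3},3}\ \xrightarrow{\ 1\ }\ \ytableaushort{2{2,\!3},3}
\]
but not the third, so it is not $1$-good. This does no harm, because the canonical word of $(0,1,2)$ is $212$.
\end{ex}

\begin{cor}
\label{cor:existence}
Equip $B$ with the standard operators.
\begin{enumerate}[(a)]
\item If $\lambda_1,\dotsc,\lambda_n$ take at most two values, then $B$ is a K-crystal.
\item If $\lambda_2,\dotsc,\lambda_n$ take at most two values, then $B$ is a coherent weak K-crystal.
\end{enumerate}
\end{cor}

\begin{proof}
For~(b), deleting a largest part from a composition that is not admissible leaves at least three values. So every rearrangement of $\lambda$ is admissible. Given $w$, follow the canonical word of $w\lambda$ by a reduced word for the remaining element of the stabilizer of $\lambda$. The added letters $i$ satisfy $F_i\{u\}=\{u\}$ and $\varpi_i\xx^\lambda=\xx^\lambda$. Hence the last paragraph of the proof of Theorem~\ref{thm:main} applies to the commutation class of this word.

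For~(a), Corollary~\ref{cor:flagged} applies to every $\alpha$, and every shortest $w$ avoids $321$. So $F_i\Fl(\alpha)=\Fl(s_i\alpha)$ if $\alpha_i>\alpha_{i+1}$, because the $F_i$ respect commutation classes. Otherwise $F_i\Fl(\alpha)=\Fl(\alpha)$ by Lemma~\ref{lemma:descents}. Thus $B_\pp=\Fl(w\lambda)$ for every reduced word $\pp$ of every $w\in S_n$.
\end{proof}

Part~(a) is~\cite[Thm.~3.9]{PS22}, with columns of height $n$ allowed.

\section{An obstruction in excess one}
\label{sec:obstruction}

From now on, the K-crystal operators are arbitrary, subject only to~(K.0). Since $e_i^K$ lowers the excess by $1$, it kills every tableau of excess $0$. So if $H$ is an $i$-head of excess $1$, then $E_iH=e_i^KH$ when this is nonzero, and $E_iH=H$ otherwise. For a polynomial $g$, let $g[\nu]$ be the coefficient of $\xx^\nu$ at $\beta=1$.

\begin{lemma}
\label{lemma:count}
Let $\nu\in\ZZ^n$ satisfy $|\nu|=|\lambda|+1$ and $\nu_i\geq\nu_{i+1}$. Let $g$ be a polynomial such that either all its terms have degree at least $\nu_{i+1}$ in $x_i$, or all its terms have degree less than $\nu_i$ in $x_{i+1}$.
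\begin{enumerate}[(a)]
\item A union of $i$-strings with character $\varpi_ig$ has exactly $g[\nu]+g[\nu-\epsilon_{i+1}]$ $i$-heads of weight $\nu$.
\item Suppose $\ch X=g$ and $\ch F_iX=\varpi_ig$. Then every element of $X$ of weight $\nu$ is killed by $e_i$ and $e_i^K$. For every $T\in X$ of weight $\nu-\epsilon_{i+1}$, the element $f_i^KT$ is a (nonzero) $i$-head that is not in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\beta=1$. The characters of $i$-strings with distinct highest weights are linearly independent. If $\gamma_i\geq\gamma_{i+1}$, then $\pi_i\xx^\gamma$ is the character of a string with highest weight $\gamma$. It is $0$ if $\gamma_{i+1}=\gamma_i+1$. In the remaining case, it is minus the character of the string whose highest weight has $(\gamma_{i+1}-1,\gamma_i+1)$ in positions $i,i+1$. So the only monomial contributing negatively to the count in~(a) has exponents $(\nu_{i+1}-1,\nu_i+1)$ in these positions. By hypothesis, it does not occur in $(1+x_{i+1})g$. This proves~(a).

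By~(K.0), the map $E_i$ injects the $i$-heads of weight $\nu$ in $F_iX$ into the elements of $X$ of weight $\nu$ or $\nu-\epsilon_{i+1}$. By~(a), it is a bijection. An element of weight $\nu$ can only be the image of itself, so it is killed by $e_i$ and $e_i^K$. An element $T$ of weight $\nu-\epsilon_{i+1}$ can only be the image of $f_i^KT$. The latter is not killed by $e_i^K$, so it is not in $X$.
\end{proof}

We now restrict to two adjacent indices $i$ and $j=i+1$. Fix a rearrangement $\alpha$ of $\lambda$ such that
\[
(\alpha_i,\alpha_{i+1},\alpha_{i+2})=(a,b,c),
\qquad a>b>c,
\qquad \alpha_t=\lambda_t\quad\text{for }t\geq i+2.
\]
The \defn{slice} $\Sigma$ of $(\alpha,i)$ is the set of tableaux whose weights agree with $\alpha$ outside positions $i,i+1,i+2$. We write their weights as triples. By~\eqref{eq:tail}, the third coordinate is always at least $c$. Operators with index $i$ or $j$ do not affect the other coordinates. Therefore, for $t\in\{i,j\}$, we have $F_t(X\cap\Sigma)=F_tX\cap\Sigma$, and
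\begin{equation}
\label{eq:slice}
\pp\text{ and }t\pp\text{ are exact}
\quad\Longrightarrow\quad
\ch F_t(B_\pp\cap\Sigma)=\varpi_t\ch(B_\pp\cap\Sigma).
\end{equation}
Let $u_{abc}$, $u_{bac}$, and $u_{bca}$ be the unique elements of $\Sigma$ with the indicated weights. All of our obstructions concern the single element
\[
y=f_j^Ku_{bac},
\]
which has weight $(b,a,c+1)$ if it is nonzero.

\begin{lemma}
\label{lemma:component}
Let $Z\subseteq\Sigma$ be a set whose weights have second coordinate at most $a$ and third coordinate $c$. Suppose $F_jZ$ contains an $i$-head $z$ of weight $(b,c+1,a)$. Then $y=s_jz$. Moreover, every element of the component of $y$ under $e_i,f_i,e_j,f_j$ has third coordinate greater than $c$.
\end{lemma}

\begin{proof}
The $j$-head $H=e_j^{\max}z$ has weight $(b,a+1,c)$ or $(b,a,c+1)$, and $E_jH\in Z$. The first weight is excluded, since $e_j^K$ does not change the second coordinate. So $H=s_jz$ and $H\notin Z$. Hence $e_j^KH$ has weight $(b,a,c)$, and $H=y$.

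By Theorem~\ref{thm:MPS}, the component is a highest weight crystal for $\mathfrak{gl}_3$. Suppose that it has an element with third coordinate $c$. After subtracting $(c,c,c)$ from all weights, it is the crystal of semistandard tableaux in $1,2,3$ of a shape with at most two rows. There $y$ has a single $3$, and this $3$ is paired in the row reading word because $y$ is a $j$-head. So the $3$ is in the second row and is paired with a $2$ in the first row. Passing to $z=s_jy$ changes every other $2$ into $3$. The remaining $2$ is followed by no $1$ in the reading word of $z$. Thus $e_iz\neq0$, a contradiction.
\end{proof}

For a word $\pp$ in the letters $i$ and $j$, define $X_\pp$ in the same way as $B_\pp$, but starting from $u_{abc}$ instead of $u$.

\begin{prop}
\label{prop:obstruction}
Suppose that $\ch X_{ij}=\varpi_i\varpi_j\xx^\alpha$ and $\ch X_{jij}=\varpi_j\varpi_i\varpi_j\xx^\alpha$. Let $Z\subseteq\Sigma$ satisfy the following:
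\begin{enumerate}[(i)]
\item its weights have the form $(p,q,c)$ with $p\geq b$ and $b\leq q\leq a$;
\item its elements of excess $0$ have character $\pi_i\xx^\alpha$;
\item $\ch F_jZ=\varpi_j\ch Z$ and $\ch F_iF_jZ=\varpi_i\varpi_j\ch Z$.
\end{enumerate}
Then $y\in F_jZ$ and $s_jy\in F_iF_jZ$, but $y\notin F_iF_jZ$.
\end{prop}

\begin{proof}
By~(ii), $u_{bac}\in Z$. Apply Lemma~\ref{lemma:count}(b) to $Z$, the index $j$, and $\nu=(b,a,c+1)$; this is allowed because $q\geq b\geq c+1$. It shows that $y$ is a $j$-head, so $y$ and $z=s_jy$ lie in $F_jZ$. First coordinates in $F_jZ$ are at least $b$. So we may apply Lemma~\ref{lemma:count}(b) to $F_jZ$, the index $i$, and $\nu=(b,c+1,a)$. Thus $z$ is killed by $e_i$ and $e_i^K$. In particular, $z\in F_iF_jZ$, and Lemma~\ref{lemma:component} applies.

Suppose that $y\in F_iF_jZ$, and put $T=E_iy\in F_jZ$. The $i$-head $H=e_i^{\max}y$ has first coordinate at least $a$ and third coordinate $c+1$. It is also a $j$-head by Lemma~\ref{lemma:component}. We claim that $E_jT$ has excess $0$. This is clear if $T=e_i^KH$. If $T=H$, then $H\notin Z$ by~(i), so $E_jT=e_j^KH$, which proves the claim. Now $E_jT$ is an element of $Z$ of excess $0$ with first coordinate at least $a$. By~(ii), it is $u_{abc}$. Therefore $y\in X_{ij}$.

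On the other hand, the character of $X_{ij}$ shows that it contains $u_{bac}$ and that its third coordinates are at most $b<a$. Lemma~\ref{lemma:count}(b), applied to $X_{ij}$, the index $j$, and $\nu=(b,a,c+1)$, gives $y\notin X_{ij}$. This is a contradiction.
\end{proof}

\section{Which shapes have K-crystals}
\label{sec:classification}

\subsection{K-crystals and coherent weak K-crystals}

Let $k<l$ be consecutive descents of $\lambda$, and put
\[
a=\lambda_k,\qquad b=\lambda_{k+1}=\cdots=\lambda_l,\qquad c=\lambda_{l+1}.
\]
To bring $a,b,c$ together, we move the extra copies of $b$ to the left. For $r\in\{1,2\}$ with $r\leq k$, let $\vv$ be the reduced word that moves each of the first $l-k-1$ copies of $b$, in turn, $r$ places to the left. Let $\alpha$ be the resulting rearrangement. It has $(a,b,c)$ in positions $i,i+1,i+2$ for $i=l-1$. Let $\Sigma$ be the slice of $(\alpha,i)$, and put $j=i+1$.

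\begin{lemma}
\label{lemma:move}
The only term of $\varpi_\vv\xx^\lambda$ that has degree $b$ in each of the variables $x_{k-r+1},\dotsc,x_{l-r-1}$ is $\xx^\alpha$. Hence $B_\vv\cap\Sigma=\{u_{abc}\}$ if $\vv$ is exact.
\end{lemma}

\begin{proof}
All polynomials that arise are divisible by $(x_1\cdots x_l)^b$. Suppose that $\vv$ is nonempty. The first copy of $b$ is moved by $\varpi_{k-r+1}\cdots\varpi_k$. The second identity in~\eqref{eq:lowest}, used $r$ times, gives
\[
[\varpi_{k-r+1}\cdots\varpi_k\xx^\lambda]_{k-r+1}^b=s_{k-r+1}\cdots s_k\xx^\lambda.
\]
The later operators do not involve $x_{k-r+1}$, so we can repeat the argument for each copy.
\end{proof}

\begin{thm}
\label{thm:strong}
There are K-crystal operators making $\svt^n(\lambda)$ a K-crystal if and only if $\lambda_1,\dotsc,\lambda_n$ take at most two values.
\end{thm}

\begin{proof}
Sufficiency is Corollary~\ref{cor:existence}(a). Suppose that $B$ is a K-crystal and $\lambda$ has consecutive descents $k<l$. Take $r=1$ above. For each reduced word $\pp$ in $i$ and $j$, the word $\pp\vv$ is reduced. By Lemma~\ref{lemma:move} and~\eqref{eq:slice}, the set $X_\pp=B_{\pp\vv}\cap\Sigma$ has character $\varpi_\pp\xx^\alpha$. So Proposition~\ref{prop:obstruction} applies with $Z=X_i$, and $X_{iji}$ contains $s_jy$ but not $y$. However, $X_{iji}=X_{jij}$ in a K-crystal, and this set is a union of $j$-strings.
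\end{proof}

\begin{thm}
\label{thm:coherent}
If $\lambda$ has two descents in $\{2,\dotsc,n-2\}$, then no K-crystal operators make $\svt^n(\lambda)$ a coherent weak K-crystal. Hence, when $\lambda_{n-1}=\lambda_n$, such operators exist if and only if $\lambda_2,\dotsc,\lambda_n$ take at most two values.
\end{thm}

\begin{proof}
The second statement follows from the first and Corollary~\ref{cor:existence}(b). For the first, choose consecutive descents $2\leq k<l\leq n-2$ and take $r=2$. Then $\alpha$ has entries
\[
d\geq a>b>c\geq m
\]
in positions $i-1,\dotsc,i+3$. Put $h=i-1$ and $h'=j+1$, and consider the words
\[
i\,j\,h\,i\,\vv
\qquad\text{and}\qquad
j\,i\,h'\,j\,\vv.
\]
After $\vv$, the first word moves $d$ and $a$ past $b$ and $c$. The second moves $a$ and $b$ past $c$ and $m$. Each letter moves a part to the right past a smaller one, so both words are reduced. No part moves in both directions, so both permutations avoid $321$. If $B$ is a coherent weak K-crystal, then all suffixes of both words are therefore exact and nested.

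Lemma~\ref{lemma:move} gives $B_{j\vv}\cap\Sigma=X_j$, with character $\varpi_j\xx^\alpha$. By~\eqref{eq:tail}, both $e_{h'}$ and $e_{h'}^K$ kill every element of $\Sigma$. Hence $B_{h'j\vv}\cap\Sigma=X_j$ as well. Applying~\eqref{eq:slice} twice along the second word shows that $X_{ij}$ and $X_{jij}$ have the characters required in Proposition~\ref{prop:obstruction}.

Let $Z=B_{hi\vv}\cap\Sigma$. By Lemma~\ref{lemma:move}, we have $\ch Z=[\varpi_h\varpi_i\xx^\alpha]_h^d$. The terms of $\varpi_i\xx^\alpha$ have exponents $(d,p,q,c)$ in positions $h,\dotsc,i+2$, with $b\leq p,q\leq a$. The map $[\varpi_h(\,\cdot\,)]_h^d$ multiplies such a term by $1+\beta x_i$ if $p<d$, and fixes it if $p=d$. So $Z$ satisfies conditions~(i) and~(ii) of Proposition~\ref{prop:obstruction}. Condition~(iii) follows from~\eqref{eq:slice} along the first word. We conclude that $y$ lies in $B_{jhi\vv}$ but not in $B_{ijhi\vv}$. So the first word is not nested, a contradiction.
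\end{proof}

\begin{cor}
Fix a partition $\lambda$. The crystal $\svt^n(\lambda)$ can be made a K-crystal for all $n$ if and only if $\lambda$ is a rectangle. It can be made a coherent weak K-crystal for all $n$ if and only if deleting the first row of $\lambda$ leaves a (possibly empty) rectangle.
\end{cor}

\subsection{Weak K-crystals}

We now drop both nestedness and commutation classes. The idea is that the permutation $s_2s_1s_3s_2$ forces one choice in the braid relation on the letters $1,2$ and the opposite choice on the letters $2,3$. No reduced word for $s_1s_2s_3s_2s_1$ is compatible with both.

\begin{lemma}
\label{lemma:delete}
Let $n\geq4$, and let $\pp$ be an exact word in the letters $1,2,3$. Then the word $\pp'$ obtained by deleting every $3$ is exact.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the set of $T$ with $\wt(T)_t=\lambda_t$ for all $t\geq4$. By~\eqref{eq:tail}, the map $E_3$ is the identity on $\Sigma'$, so $B_{\pp'}=B_\pp\cap\Sigma'$. The character of this set is $[\varpi_\pp\xx^\lambda]_4^{\lambda_4}$, which equals $\varpi_{\pp'}\xx^\lambda$ by the first identity in~\eqref{eq:lowest}.
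\end{proof}

\begin{lemma}
\label{lemma:highest}
Let $i\in\{1,2\}$ and $\lambda_i>\lambda_{i+1}>\lambda_{i+2}$, and consider the slice of $(\lambda,i)$. Under the hypotheses of Lemma~\ref{lemma:component}, we have $y=s_iH$ for a highest weight element $H$ of $B$ of weight $\lambda+\epsilon_{i+2}$.
\end{lemma}

\begin{proof}
Let $H$ be the highest element of the component in Lemma~\ref{lemma:component}. Its weight dominates $(a,b,c+1)$ and has third coordinate greater than $c$. So it is $(a+t,b-t,c+1)$ for some $t\geq0$. By~\eqref{eq:tail}, $H$ is killed by $e_k$ for $k>j$, and also by $e_1$ if $i=2$. Thus $H$ is a highest weight element of $B$, and $t=0$ by Theorem~\ref{thm:MPS}. Now $y$ and $s_iH$ have the same extremal weight in this component, so they are equal.
\end{proof}

\begin{lemma}
\label{lemma:multiplicity}
If $\lambda_1>\lambda_2>\lambda_3>\lambda_4$, then $(\varpi_{32123}\xx^\lambda)[\lambda+\epsilon_4]$ is the number of all tableaux in $B$ of weight $\lambda+\epsilon_4$.
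\end{lemma}

\begin{proof}
The statement does not involve K-crystal operators, so we may use the standard ones. The word $32123$ is the canonical word of $(\lambda_4,\lambda_2,\lambda_3,\lambda_1,\lambda_5,\dotsc,\lambda_n)$, which is admissible, so it is exact. By Corollary~\ref{cor:flagged}, the set $B_{2123}$ consists of the tableaux whose rows are bounded by $3,3,4,4,5,\dotsc,n$.

Let $T$ have weight $\lambda+\epsilon_4$. The letters greater than $4$ exactly fill the rows below row $4$, so $T$ obeys all these bounds except possibly the first two. The first two rows contain all $\lambda_1+\lambda_2$ letters $1$ and $2$. As $\excess(T)=1$, they contain at most one other letter. If that letter is $4$, then the $3$-word of $T^{(2)}$ is a single $-$, and $E_3$ changes the $4$ to $3$. By Lemma~\ref{lemma:truncation}, $E_3T\in B_{2123}$ in every case. Hence $T\in B_{32123}$.
\end{proof}

\begin{thm}
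\label{thm:weak}
If $n\geq4$ and $\lambda_1>\lambda_2>\lambda_3>\lambda_4$, then no K-crystal operators make $\svt^n(\lambda)$ a weak K-crystal.
\end{thm}

\begin{proof}
Suppose that every permutation has an exact reduced word. The words
\[
1,\quad 2,\quad 3,\quad 12,\quad 21,\quad 23,\quad 32,\quad 123
\]
are the only reduced words for their permutations, so they are exact. One of $2132$ and $2312$ is exact, and hence so is $212$ by Lemma~\ref{lemma:delete}.

\smallskip
\emph{Step 1: neither $121$ nor $1221$ is exact.}
Work in the slice $\Sigma$ of $(\lambda,1)$, so that $(a,b,c)=(\lambda_1,\lambda_2,\lambda_3)$. Suppose $\pp\in\{121,1221\}$ is exact. Then $\ch B_\pp=\varpi_1g$ for $g=\varpi_2\varpi_1\xx^\lambda$. The polynomial $g$ has nonnegative coefficients and is divisible by $x_1^b$. It contains the terms of $\varpi_2\xx^{s_1\lambda}$, including those of weights $(b,c,a)$ and $(b,c+1,a)$. By Lemma~\ref{lemma:count}(a), $B_\pp$ has at least two $1$-heads of weight $(b,c+1,a)$. At most one of them is $f_1^Ku_{bca}$. So another one, $z$, is fixed by $E_1$ and lies in $B_{21}$ or $B_{221}$.

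The $2$-head $e_2^{\max}z$ has weight $(b,a+1,c)$ or $(b,a,c+1)$. It is either killed by $e_2^K$ or sent to the $2$-head $u_{bac}$. In both cases $E_2E_2z=E_2z$, so $z\in B_{21}$. Lemma~\ref{lemma:highest}, with $Z=B_1$, now gives $y=s_1H$ for a highest weight element $H$ of weight $\lambda+\epsilon_3$.

The slice $\Sigma$ equals $\Fl(\lambda_3,\lambda_2,\lambda_1,\lambda_4,\dotsc,\lambda_n)$, so it has character $\varpi_{212}\xx^\lambda$ by Corollary~\ref{cor:flagged}. As $212$ is exact, $B_{212}=\Sigma$, and so $E_2H\in B_{12}$. Thus $H\in B_{12}$ or $e_2^KH=u$. In the second case $H\in B_2$, and Lemma~\ref{lemma:count}(b) for $B_2$ and the index $1$ shows that $E_1H=H$. So $H\in B_{12}$ in both cases, and therefore $y=s_1H\in B_{12}$. But $B_{12}$ contains $u_{bac}$, and its third coordinates are at most $b<a$. Lemma~\ref{lemma:count}(b) for $B_{12}$ and the index $2$ gives $y\notin B_{12}$, a contradiction.

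\smallskip
\emph{Step 2: both $2123$ and $32123$ are exact.}
The other reduced words for the permutation of $2123$ are $1213$ and $1231$. The other reduced words for the permutation of $32123$ are $12321$, $13231$, $31231$, $13213$, and $31213$. Deleting every $3$ from any of these seven words leaves $121$ or $1221$. By Step~1 and Lemma~\ref{lemma:delete}, none of them is exact.

\smallskip
\emph{Step 3: the contradiction.}
Now let $\Sigma$ be the slice of $(\lambda,2)$, so that $(a,b,c)=(\lambda_2,\lambda_3,\lambda_4)$, and let $y$ refer to this slice. One of $B_{2132}$ and $B_{2312}$ has character $\varpi_2g$ for $g=\varpi_1\varpi_3\varpi_2\xx^\lambda$. The polynomial $g$ has nonnegative coefficients, is divisible by $x_2^b$, and contains the terms of $\varpi_3\xx^{s_2\lambda}$. As in Step~1, there is a $2$-head $z\in\Sigma$ of weight $(b,c+1,a)$ that lies in $B_{132}$ or $B_{312}$.

In the first case, $e_1z=0$ by~\eqref{eq:tail}. Also $e_1^Kz=0$, since every element of $B_{32}$ has at least $b$ letters $2$. So $z\in F_3Z$ for $Z=B_2$. In the second case, $z\in F_3Z$ for $Z=B_{12}\cap\Sigma$. Since $2$ and $12$ are exact, both sets $Z$ satisfy the hypotheses of Lemma~\ref{lemma:component}. By Lemma~\ref{lemma:highest}, $y=s_2H$ for a highest weight element $H$ of weight $\lambda+\epsilon_4$.

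By Step~2 and Lemma~\ref{lemma:multiplicity}, we have $H\in B_{32123}$. Thus $H\in B_{2123}$ or $e_3^KH=u$. In the second case $H\in B_3$. Lemma~\ref{lemma:count}(b) for $B_3$ and the index $2$ then gives $E_2H=H$, so $H\in B_{23}$. The same lemma for $B_{23}$ and the index $1$ gives $E_1H=H$. So $H\in B_{2123}$ in both cases, and therefore $y=s_2H\in B_{2123}$.

Finally, $2123$ is exact, so $B_{2123}$ contains $u_{bac}$ and each of its elements has at most $b<a$ letters $4$. Since $32123$ is exact, Lemma~\ref{lemma:count}(b) for $B_{2123}$ and the index $3$ gives $y\notin B_{2123}$. This contradiction completes the proof.
\end{proof}

Together with Corollary~\ref{cor:existence}(b), this settles the existence of weak K-crystals for strict partitions.

\begin{cor}
Suppose $\lambda$ has fewer than $n$ rows and its nonzero parts are distinct. Then $\svt^n(\lambda)$ can be made a weak K-crystal if and only if $\lambda$ has at most two rows.
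\end{cor}

\section{Open problems}
\label{sec:problems}

Our results on weak K-crystals leave two gaps. The first concerns only small values of $n$ relative to the shape.

\begin{prob}
Decide whether coherent weak K-crystals exist for $\lambda=(a^p,b^q,c)$ with $p\geq2$, and for $\lambda=(d,a^p,b^q,c)$ with $pq\geq2$. Here $d>a>b>c$, and all $n$ parts are listed.
\end{prob}

\begin{prob}
Determine all $\lambda$ for which $\svt^n(\lambda)$ can be made a weak K-crystal. In particular, decide this for $\lambda=(2,2,1,0,0)$, which has no coherent weak K-crystal.
\end{prob}

One may also ask for less, namely a single chain of K-Demazure crystals. Corollary~\ref{cor:flagged} provides one for every shape, along one particular reduced word. We do not know whether, for every reduced word for $w_0$, some K-crystal operators make all of its suffixes exact.

\end{document}
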